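# ON THE UNIQUENESS OF COMPLETE INTERSECTION MODELS OF A CURVE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth complex curve of genus at least two can be embedded as a complete intersection in at most one way: the abstract curve determines the dimension of the ambient space, the degrees of the equations and the hyperplane series. No restriction is placed on the degrees, and the curve need not be general.

We also obtain a sharp bound for the self-intersection of a projective curve on a surface, in terms of its degree and of the degrees of its equations.

## 0. Introduction.

A smooth plane curve of degree $d\ge4$ carries exactly one $g^2_d$. This classical fact says that its plane model is intrinsic. Ciliberto and Lazarsfeld proved the analogous statement in $\mathbf P^3$: on a smooth, non degenerate complete intersection of degree $d>4$, the planes cut out the only simple $g^3_d$ (see [CL]). They expected similar results for large classes of projective curves.

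Complete intersections in an arbitrary projective space form the first such class. For them the basic problem is whether two which are isomorphic as abstract curves must be projectively equivalent. There are two difficulties. First, the genus does not determine the multidegree, even together with the degree (see [EL] and example 5.7). Second, when the multidegree is known, adjunction only exhibits the hyperplane bundle as one of the many roots of the canonical bundle. The latter obstacle is pointed out, in a related setting, in [CD], after corollary 4.17.

The work closest to this problem after [CL] concerns series of low degree. Basili [B] determined the gonality and the Clifford index of complete intersections in $\mathbf P^3$. Lazarsfeld [L] bounded the gonality from below in every codimension. Hotchkiss, Lau and Ullery [HLU] showed, under restrictions on the lowest degrees of the equations, that maps to projective spaces of degree strictly less than $d$ are projections.

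Here we settle the problem for all multidegrees. *A smooth curve of genus $g\ge2$ has at most one line bundle which embeds it as a complete intersection* (theorem 5.5). The hypothesis on the genus is necessary, since an elliptic curve is both a plane cubic and an intersection of two quadrics.

Our method is to compare two models of a curve $C$ on a surface. Omitting an equation of top degree from the first model, one gets a surface on which $C$ has large self-intersection. We show that the second embedding extends to this surface. The extension of pencils from a curve to a surface was studied by Serrano [Se], and by means of Bogomolov's inequality in [R], [P] and [L]. We use the vector bundle of [L], in higher rank. A destabilizing quotient of it produces a variety which contains the second model and is swept out by linear spaces. In §2 we bound the degree of this variety from above by Bogomolov's inequality, and from below by Bézout's theorem. The resulting inequalities are examined in §3. In §4 they give the bound $C^2\le bd$ for a curve of degree $d$ cut out in degree $b\ge4$, on any surface which does not retract onto it (theorem 4.1; for bounds in terms of the genus, see [H]). They also give uniqueness, except when both models are intersections of quadrics.

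In that case the bundle satisfies Bogomolov's inequality, and a different argument is required. In §5 we replace it by an orthogonal bundle with vanishing Chern classes, and we use the fact that a complete intersection of quadrics has no linear syzygies.

## 1. Notation.

We work over the complex numbers. Throughout, $C$ is a smooth, irreducible projective curve of genus $g\ge2$, and $\operatorname{gon}(C)$ is its gonality. The symbol $\equiv$ denotes numerical equivalence.

**Definition 1.1.** A *model* of $C$ of *type* $(a_1,\dots,a_n)$, where $n\ge1$ and $2\le a_1\le\dots\le a_n$, is an embedding of $C$ in $\mathbf P^{n+1}$ as a complete intersection of hypersurfaces of these degrees. Its *top degree* is $b=a_n$. We denote its hyperplane bundle by $L$ and put
$$d=\prod a_i,\qquad e=\sum(a_i-1)-2.$$

By adjunction $\omega_C\simeq L^{\otimes e}$, so $2g-2=de$ and $e\ge1$. A model is linearly normal. Hence $L$ determines it up to a projectivity, and in particular determines its type.

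**Proposition 1.2** (Lazarsfeld, [L], exercise 4.12). *For any model of $C$ one has $\operatorname{gon}(C)\ge(a_1-1)a_2\cdots a_n$.*

Together with projection from a point of $C$, this gives
$$d/2\le\operatorname{gon}(C)<d.\tag{1}$$

We say that $C\subset\mathbf P^r$ is *cut out in degree $b$* if it is, as a set, an intersection of hypersurfaces of degree at most $b$.

**Lemma 1.3.** *Let $C\subset\mathbf P^r$ have degree $d$ and be cut out in degree $b$. Then any irreducible variety $Y\supset C$ of dimension $m+1$ has degree at least $d/b^m$.*

*Proof.* If $m>0$, some hypersurface of degree at most $b$ contains $C$ but not $Y$. Replace $Y$ by a component of the intersection which contains $C$, and use induction. ◇

We say that $C$ is a *retract* of a smooth projective surface $S\supset C$ if some morphism $S\to C$ is the identity on $C$. Recall that a rational map from $S$ to a smooth projective curve of positive genus is always a morphism.

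**Lemma 1.4.** *Given a model of $C$, let $X$ be the surface defined by the first $n-1$ equations, and let $H$ be its hyperplane class.*

*a) $X$ is normal, and smooth along $C$. On its minimal resolution $S$ one has $C^2=bd$, and $C$ is not a retract of $S$.*

*b) A line bundle on $X$ which is numerically a rational multiple of $H$ is isomorphic to $\mathcal O_X(tH)$ for an integer $t$.*

*Proof.* The smooth curve $C$ is an ample Cartier divisor in $|bH|$. So $X$ is smooth along $C$ and has isolated singularities. Being a complete intersection, it is normal. A fibre of a retraction would have intersection number $1$ with $C\sim bH$, which is impossible.

For b), note that $h^1\mathcal O_X=0$, so numerically trivial line bundles on $X$ are torsion. Hence the given bundle $M$ pulls back to a torsion bundle on the punctured affine cone over $X$. The link of a complete intersection singularity of dimension $3$ is simply connected ([Ha]), so this pull-back is trivial. Its module of sections $\bigoplus_jH^0(M(jH))$ is therefore free of rank one, and the claim follows. ◇

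We need two standard results on sheaves. Semistability always refers to slopes.

**Proposition 1.5.** *Let $S$ be a smooth projective surface.*

*a) (Bogomolov) Let $D$ be a nef divisor with $D^2>0$. A torsion free sheaf $G$ of rank $m$, semistable with respect to $D$, satisfies*
$$c_2(G)\ge\frac{m-1}{2m}\,c_1(G)^2,\qquad\text{i.e.}\qquad 2\operatorname{ch}_2(G)\le\frac{c_1(G)^2}{m}.$$

*b) (Donaldson, Simpson) If $S$ is simply connected, a vector bundle with $c_1=0$ and $c_2=0$ which is semistable with respect to an ample divisor is trivial.*

Part a) follows from [HL], theorem 7.3.3. If the inequality fails, there is a subsheaf $G'$ for which $c_1(G')/\operatorname{rk}G'-c_1(G)/m$ lies in the open positive cone, and so meets $D$ positively. In b), the bundle is an iterated extension of stable bundles with vanishing Chern classes ([Si], theorem 2). These are flat ([D]), hence trivial, and $h^1\mathcal O_S=0$.

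## 2. Basic results.

In this section $C$ lies on a smooth projective surface $S$, with $C^2>0$, and is not a retract of $S$. Independently of this, we are given a non degenerate embedding $C\subset\mathbf P^r$ of degree $d$, defined by $V\subset H^0(L)$. Thus $r\ge2$. We put
$$\nu=d/C^2.$$

**Definition 2.1.** Let $F$ be the vector bundle of rank $r+1$ on $S$ defined by
$$0\to F\to V\otimes\mathcal O_S\to L\to0.$$
It has $c_1(F)=-C$, $c_2(F)=d$ and $h^0F=0$. For a subsheaf $K\subset F$ put
$$x(K)=-\,c_1(K)\cdot C/C^2.$$

If $K$ is any subsheaf of a trivial bundle, then $-c_1(K)$ is effective or zero. As $C$ is nef, $x(K)\ge0$.

**Lemma 2.2 (Extension Lemma).** *Let $K\neq0$ be a saturated subsheaf of $F$, of corank $m\ge1$, with $x(K)<1$. Put $h=-c_1(K)$. Then $K$ is locally free and $Q=(V\otimes\mathcal O_S)/K$ is torsion free.*

*Let $S^\circ$ be the complement of the finite set where $Q$ is not locally free. Each $p\in S^\circ$ determines an $(m-1)$-plane $\Lambda_p\subset\mathbf P^r$, which passes through $p$ when $p\in C$. The closure $Y$ of the union of these planes is irreducible and contains $C$. Moreover:*

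*a) $h\cdot C\ge\operatorname{gon}(C)$;*

*b) if $m=1$, then $\mathcal O_C(h)\otimes L^{-1}$ has a non zero section, and $Y$ is a surface;*

*c) if $\dim Y=m+1$, then $\deg Y\le c_2(K)$.*

*Proof.* Let $\overline K$ be the saturation of $K$ in $V\otimes\mathcal O_S$. Since $\overline K\cap F=K$, the sheaf $\overline K/K$ embeds in $L$. If it were non zero, we would have $c_1(\overline K)=C-h$, hence $(h-C)\cdot C\ge0$, against $x(K)<1$. So $Q$ is torsion free, and $K$ is reflexive, hence locally free.

The plane $\Lambda_p$ is defined by the quotient $V\to Q_p$. The evaluation map $V\otimes\mathcal O_S\to L$ factors through $Q$, so $p\in\Lambda_p$ for $p\in C\cap S^\circ$.

Since $K\ne0$, the $\Lambda_p$ are proper subspaces. As $C$ is non degenerate, they vary when $p$ moves on $C$. Their Plücker coordinates are sections of $\mathcal O_S(h)$, which proves a).

If $m=1$, these sections restrict on $C$ to the given series plus a fixed divisor. If $Y$ were equal to $C$, the map $p\mapsto\Lambda_p$ would be a retraction. This proves b).

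For c), take a general linear space $M\subset\mathbf P^r$ of dimension $r-m-1$. It gives $r-m$ sections of the bundle $K^*$, of rank $r-m+1$. They are dependent at $p\in S^\circ$ exactly when $\Lambda_p$ meets $M$. Since $V^*$ generates $K^*$ on $S^\circ$, their degeneracy scheme on $S$ is finite, hence of length $c_2(K)$. Each of the $\deg Y$ points of $Y\cap M$ lies on some $\Lambda_p$. No two lie on the same one, since $Y\cap M$ contains no line. ◇

**Definition 2.3.** Let $0=F_0\subset F_1\subset\dots\subset F_t=F$ be the Harder–Narasimhan filtration of $F$ with respect to $C$. Let $r_i$ be the rank of $G_i=F_i/F_{i-1}$, and put
$$\mu_i=-\frac{c_1(G_i)\cdot C}{r_i\,C^2}.$$
Then $0\le\mu_1<\dots<\mu_t$ and $\sum r_i\mu_i=1$. Until the end of §4 we write
$$K=F_{t-1},\qquad h=-c_1(K),\qquad x=x(K),\qquad m=r_t,$$
so that $\mu_t=(1-x)/m$. Finally we put
$$\varphi_m(x)=x(1-x)+\frac{m-1}{2m}(1-x)^2.$$

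Since $\mu_t>0$, we have $x(F_i)\le x<1$ for $i<t$. So lemma 2.2 applies to every $F_i$ with $0<i<t$. When $K\neq0$, the letters $Q$ and $Y$ will refer to $K$.

**Proposition 2.4.** *One has*
$$1-2\nu\le\sum r_i\mu_i^2\le\frac{1-x}{m},\tag{2}$$
*and the second inequality is strict if $K\ne0$. Furthermore*
$$d-c_2(K)\ \ge\ h\cdot(C-h)+\frac{m-1}{2m}(C-h)^2\ \ge\ \varphi_m(x)\,C^2,\tag{3}$$
*and the last inequality is strict unless $h\equiv xC$.*

*Proof.* By proposition 1.5 a) and the Hodge index theorem,
$$C^2-2d=2\operatorname{ch}_2(F)\le\sum\frac{c_1(G_i)^2}{r_i}\le C^2\sum r_i\mu_i^2.$$
Also $\sum r_i\mu_i^2\le\mu_t\sum r_i\mu_i=\mu_t$. If $K\neq0$, then $0<\mu_1<\mu_t$ by lemma 2.2 a), and this inequality is strict.

Next, $d=c_2(K)+h\cdot(C-h)+c_2(G_t)$. Proposition 1.5 a), applied to $G_t$, gives the first inequality in (3). The coefficient of $h^2$ in the middle term of (3) is negative. By the Hodge index theorem $h^2\le x^2C^2$, with equality only if $h\equiv xC$. ◇

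**Corollary 2.5.** *If $C$ is cut out in degree $b$, $K\ne0$ and $\dim Y=m+1$, then*
$$\frac d{b^m}\le c_2(K)\le(\nu-\varphi_m(x))\,C^2.$$
*In particular $\varphi_m(x)\le\nu(1-b^{-m})$.*

*Proof.* Combine lemma 1.3, lemma 2.2 c) and (3). ◇

We shall meet one situation in which $Y$ may have smaller dimension.

**Proposition 2.6.** *Let $C$ be cut out in degree $b<\operatorname{gon}(C)$. Assume $r\ge3$, $m=2$ and $\dim Y\le2$. Then $\nu\ge\frac14+\frac\nu b$.*

*Proof.* Here $Y$ is a surface swept out by lines, and it is not a plane. So the lines $\Lambda_p$ are parametrized by a curve in the Grassmannian. Let $B$ be its normalization and $\delta$ its Plücker degree. By lemma 1.3, $\delta\ge\deg Y\ge d/b$.

Let $k$ be the degree of the induced map $C\to B$. A line meets $C$ in at most $b$ points, so $k\le b<\operatorname{gon}(C)$. Hence $B$ is not rational, and $S\to B$ is a morphism. Since $C$ is not a retract, $k\ge2$. Thus $h\cdot C=k\delta\ge2d/b$, i.e. $x\ge2\nu/b$.

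The bundle $K$ is the pull-back of a bundle on $B$, because this is true on $S^\circ$. So $h^2=c_2(K)=0$, and the first inequality in (3) reads $\nu\ge\frac14+\frac x2$. ◇

## 3. Numerical results.

We first determine which ranks $m$ can occur when $\nu$ is small. The notation is that of §2.

**Proposition 3.1.**

*a) If $\nu\le1/4$, then $m=1$.*

*b) If $\nu\le1/3$ and $r\ge3$, then $m\le2$.*

*c) If $\nu\le3/8$, $r\ge4$ and $\operatorname{gon}(C)\ge d/2$, then $m\le2$.*

*d) If $m=2$, $\nu\le3/8$ and $\operatorname{gon}(C)\ge d/2$, then $\varphi_2(x)\ge15/49$.*

*e) If $m=1$, then $\nu\le x<2\nu$.*

*Proof.* Suppose $1-2\nu\ge1/k$ and $m\ge k$. Then equality holds throughout (2), so $K=0$ and $r+1=m=k$. Taking $k=2,3,4$ proves a) and b), and shows that $m\le3$ in c).

Assume $m=3$ in c). Then $K$ has rank at least $2$. By lemma 2.2 a), $x(F_i)\ge\nu/2$ for $0<i<t$. By (2), $x<6\nu-2\le1/4$. Hence $\nu>4/11$, and
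$$\frac2{11}<x(F_i)\le x<\frac14\qquad\text{for }0<i<t.$$
We claim that $\mu_{t-1}\le x/2$. This is clear if $r_{t-1}\ge2$. If $r_{t-1}=1$, then $t\ge3$ and $\mu_{t-1}=x-x(F_{t-2})<x/2$. Now (2) gives
$$\frac14\le\frac{(1-x)^2}3+\frac{x^2}2.$$
The right hand side is convex in $x$, and its values at $2/11$ and $1/4$ are $29/121$ and $7/32$. Both are less than $1/4$, a contradiction.

In d), lemma 2.2 a) and (2) give $\nu/2\le x<4\nu-1\le1/2$. Hence $\nu>2/7$ and $1/7<x<1/2$. The function $\varphi_2(x)=(1-x)(1+3x)/4$ is concave, with values $15/49$ and $5/16$ at the ends of this interval.

Part e) follows from lemma 2.2 b) and (2). ◇

The next statement compares an intersection of quadrics with any other model.

**Proposition 3.2.** *Suppose that $C$ has a model of type $(2,\dots,2)$ and degree $d'$, and a model of degree $d$ and top degree $b\ge3$. Then $bd\ge8d'/3$.*

*Proof.* Let $e'$ and $e$ be the corresponding numbers of definition 1.1, so that $d'=2^{e'+2}$. Put $\lambda=d'/d=e/e'$, and assume by contradiction that $\lambda>3b/8$. By (1) we have $\lambda<2$, so $b\le5$.

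(i) Case $b=5$. For $2\le a\le5$ one has $16^{a-1}\le a^7$. Multiplying over the degrees of the second model gives $16^{e+2}\le d^7$, i.e.
$$2^{4e-7e'}\le64/\lambda^7.$$
Since $\lambda>15/8$, the right hand side is less than $1$, whereas $4e-7e'>0$.

(ii) Case $b=4$. For $2\le a\le4$ one has $4^{a-1}\le a^3$. In the same way we get
$$2^{2e-3e'}\le4/\lambda^3.$$
Since $\lambda>3/2$, the right hand side is less than $2$, whereas $2e-3e'\ge1$.

(iii) Case $b=3$. Let the second model have $i$ quadrics and $j\ge1$ cubics, and write $d'=2^{i+u}$. Then $\lambda=2^u/3^j$ and $e-e'=2j-u$. From $\lambda>1$ we get $u>3j/2$, so $1\le e-e'<j/2$ and $j\ge3$. On the other hand $3^j$ divides $e'$, because $de=d'e'$. As $\lambda>9/8$,
$$e-e'=(\lambda-1)e'>3^j/8>j/2,$$
a contradiction. ◇

## 4. Applications to curves on surfaces.

**Theorem 4.1.** *Let $C\subset\mathbf P^r$ be non degenerate, of degree $d$, with hyperplane bundle $L$. Assume that either*

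*(i) $C$ is cut out in degree $b\ge4$, or*

*(ii) $C$ is a complete intersection of top degree $b=3$, and $d>6$.*

*Let $S$ be a smooth projective surface containing $C$, of which $C$ is not a retract. Then*
$$C^2\le bd.$$
*If equality holds, $L$ extends to a globally generated line bundle $\mathcal O_S(h)$ with $C\equiv bh$.*

*Proof.* Assume $C^2\ge bd$, i.e. $0<\nu\le1/b$. We claim that $m=1$. In case (i) this is proposition 3.1 a).

In case (ii) we have $r\ge3$ and $\operatorname{gon}(C)\ge d/2>3$. By proposition 3.1 b), we only need to exclude $m=2$. If $m=2$ and $\dim Y=3$, corollary 2.5 gives $\varphi_2(x)\le8/27<15/49$, against proposition 3.1 d). If $m=2$ and $\dim Y\le2$, proposition 2.6 gives $\nu\ge3/8$, which is false.

So $m=1$ and $Y$ is a surface. By proposition 3.1 e), $\nu\le x<2\nu\le1-\nu$. Hence $x(1-x)\ge\nu(1-\nu)$, with equality only for $x=\nu$. Corollary 2.5 now yields
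$$\frac db\le c_2(K)\le(\nu-x(1-x))\,C^2\le\nu^2C^2=\nu d\le\frac db.$$
Equality holds throughout. Thus $x=\nu=1/b$, and $h\equiv C/b$ by proposition 2.4.

It follows that $c_2(Q)=h^2-c_2(K)=0$. So the rank one torsion free sheaf $Q$ is the line bundle $\mathcal O_S(h)$. It is a quotient of $V\otimes\mathcal O_S$ and it surjects onto $L$. ◇

The bound is sharp: by lemma 1.4, it is attained by every complete intersection of top degree $b$. For intersections of quadrics a weaker bound will be enough.

**Proposition 4.2.** *Let $C$ have a model of type $(2,\dots,2)$ and degree $d$. If $C$ lies on a smooth projective surface $S$ and is not a retract of it, then $C^2<8d/3$.*

*Proof.* Since $g\ge2$, we have $r\ge4$ and $\operatorname{gon}(C)\ge d/2\ge4$. Assume $0<\nu\le3/8$. Then $m\le2$, by proposition 3.1 c).

If $m=2$ and $\dim Y=3$, corollary 2.5 gives $\varphi_2(x)\le9/32<15/49$, against proposition 3.1 d). If $m=2$ and $\dim Y\le2$, proposition 2.6 gives $\nu\ge1/2$, which is false.

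If $m=1$, corollary 2.5 gives $x(1-x)\le\nu/2$, with $\nu\le x<2\nu$. But the concave function $x(1-x)$ is greater than $\nu/2$ at $x=\nu$, and at least $\nu/2$ at $x=2\nu$. This is again a contradiction. ◇

**Theorem 4.3.** *Let $L$ and $L'$ be the hyperplane bundles of two models of $C$, not both of top degree $2$. Then $L\simeq L'$.*

*Proof.* Let $d,d'$ be the degrees and $b,b'$ the top degrees. We may assume $bd\ge b'd'$. Let $X$, $H$ and $S$ be attached to the first model as in lemma 1.4, so that $C^2=bd$ on $S$.

If $b'=2$, then $b\ge3$. Proposition 3.2 gives $C^2\ge8d'/3$, against proposition 4.2. So $b'\ge3$.

If $b'=3$ and $d'\le6$, the second model has type $(2,3)$ and $g=4$. Then $de=6$, so the first model has type $(2,3)$ too, and $L\simeq\omega_C\simeq L'$.

In all remaining cases theorem 4.1 applies to the second model. Since $C^2\ge b'd'$, equality holds, and $L'$ extends to a globally generated bundle $\mathcal O_S(h)$ with $b'h\equiv bH$. The morphism defined by $h$ contracts the exceptional curves of $S\to X$. As $X$ is normal, it factors through $X$, and so $\mathcal O_S(h)$ comes from a line bundle on $X$.

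By lemma 1.4 b), $L'\simeq L^{\otimes t}$ for an integer $t\ge1$. By (1), $d'<2d$. Hence $t=1$. ◇

## 5. Intersections of quadrics.

It remains to compare two models of type $(2,\dots,2)$, with hyperplane bundles $L$ and $L'$. They have the same number $n\ge3$ of equations, because $2g-2=2^n(n-2)$. In particular they have the same degree $d$. Now $\nu=1/2$, and (2) gives no information.

We begin with a lemma on skew matrices of linear forms. It rests on the familiar linear relations among Pfaffians (compare [AN]). We denote by $\iota_\phi$ the contraction with a linear form $\phi$.

**Lemma 5.1.** *Let $Z$ be a reduced complete intersection of quadrics, of positive dimension, and let $R_1$ be the space of linear forms of its ambient space. Let $U$ be a finite dimensional vector space, and let $\omega\in\bigwedge^2U\otimes R_1$ be such that $\omega\wedge\omega$ vanishes on $Z$. Then either*

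*(i) $\omega\in\bigwedge^2U_0\otimes R_1$ for a subspace $U_0\subset U$ of dimension at most $4$, or*

*(ii) $\omega=v\wedge w$, with $0\ne v\in U$ and $w\in U\otimes R_1$.*

*Proof.* Let $q_1,\dots,q_s$ be the equations of $Z$, and write $\omega\wedge\omega=\sum q_k\beta_k$ with $\beta_k\in\bigwedge^4U$.

Suppose that all $\beta_k$ vanish. Then the values of $\omega$ form a vector space of decomposable bivectors, so the corresponding lines of the projective space of $U$ meet pairwise. They lie in a plane or pass through a point, and we are in case (i) or (ii).

Suppose that some $\beta_k$ is non zero. We first show that $\omega\wedge\omega\wedge\omega=0$. Any coordinate of it is a cubic of the form $\sum\ell_kq_k$, with $\ell_k\in R_1$. Its partial derivatives vanish on $Z$, because $\partial(\omega\wedge\omega\wedge\omega)=3\,\partial\omega\wedge\omega\wedge\omega$. So $\sum\ell_k\,dq_k=0$ at the points of $Z$. The $dq_k$ are independent at the smooth points of $Z$, which are dense. Hence the $\ell_k$ vanish on $Z$, and so they are zero.

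Contracting with $\phi\in U^*$, we obtain $\sum q_k\,(\iota_\phi\omega\wedge\beta_k)=0$. A regular sequence of quadrics has no linear syzygies, so $\iota_\phi\omega\wedge\beta_k=0$ for all $\phi$ and $k$. For $\beta_k\ne0$, the space $U_0=\{u:u\wedge\beta_k=0\}$ has dimension at most $4$, and we are in case (i). ◇

Put $N=n+2\ge5$ and $W=H^0(L')^*$. The second model corresponds to a line subbundle $l=L'^{-1}\subset W\otimes\mathcal O_C$. Every quadric containing this model is smooth along it, so by Bertini's theorem we can fix a smooth one. This gives a non degenerate symmetric form $\langle\ ,\ \rangle$ on $W$ for which $l$ is isotropic.

Let $\widetilde{\mathbf P}$ be the blow-up of $\mathbf P^{n+1}$ along the first model. The quadrics through $C$ define a morphism $\widetilde{\mathbf P}\to\mathbf P^{n-1}$, and the exceptional divisor is $C\times\mathbf P^{n-1}$. The fibres are the intersections of $n-1$ independent quadrics through $C$. Let $X$ be a general fibre and $H$ its hyperplane class. By generic smoothness, $X$ is a smooth complete intersection. So it is simply connected, linearly normal, and its Picard group has no torsion. On $X$ we have $C\sim2H$ and $C^2=2d$.

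Let $F$ be the bundle of definition 2.1 for the surface $X$ and the second model. If we identify $W$ with its dual, $F$ consists of the sections of $W\otimes\mathcal O_X$ whose restriction to $C$ is orthogonal to $l$. The next construction is the orthogonal Hecke transformation, which is well known for bundles on curves (see [BG]).

**Definition 5.2.** Near a point of $C$, let $z$ be a local equation of $C$. Let $\epsilon$ be an isotropic section of $W\otimes\mathcal O_X$ whose restriction to $C$ generates $l$. Inside the sheaf of rational sections of $W\otimes\mathcal O_X$, put
$$E=F+\mathcal O_X\cdot z^{-1}\epsilon.$$
Away from $C$, put $E=W\otimes\mathcal O_X$.

To find $\epsilon$, take any lift $\epsilon_0$ of a generator of $l$, and a constant isotropic vector $\epsilon'$ such that $\langle\epsilon_0,\epsilon'\rangle$ is a unit. Then add to $\epsilon_0$ the multiple of $\epsilon'$ which makes it isotropic. Any other choice has the form $\alpha\epsilon+zu$, with $\alpha$ a unit. Its isotropy forces $\langle\epsilon,u\rangle$ to vanish on $C$, i.e. $u\in F$. So $E$ is well defined.

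If $T$ is the orthogonal complement of $\epsilon$ and $\epsilon'$, we have locally
$$W\otimes\mathcal O=\mathcal O\epsilon\oplus T\oplus\mathcal O\epsilon',\qquad F=\mathcal O\epsilon\oplus T\oplus\mathcal Oz\epsilon',\qquad E=\mathcal Oz^{-1}\epsilon\oplus T\oplus\mathcal Oz\epsilon'.\tag{4}$$
Thus $E$ is a vector bundle on which $\langle\ ,\ \rangle$ is regular and everywhere non degenerate. From the exact sequence $0\to F\to E\to l\otimes\mathcal O_C(C)\to0$ we find
$$c_1(E)=0,\qquad\operatorname{ch}_2(E)=C^2-2d=0.$$

**Proposition 5.3.** *If $E$ is not semistable with respect to $H$, then $L\simeq L'$.*

*Proof.* Let $A\subset E$ be the maximal destabilizing subsheaf, and let $k$ be its rank. It is semistable of positive slope, so the composition $A\to E\simeq E^*\to A^*$ vanishes. Thus $A$ is isotropic, and $k\le N/2$.

We claim that $c_1(A)$ is an integral multiple of $H$. The argument is the one used in restriction theorems such as [F]. Definition 5.2 can be carried out on $\widetilde{\mathbf P}$, along the exceptional divisor, and gives a bundle which restricts to $E$ on the fibres. Over a dense open subset of $\mathbf P^{n-1}$ it has a relative Harder–Narasimhan filtration ([HL], theorem 2.3.2). Since $X$ is a general fibre, $\det A$ is the restriction of a line bundle on $\widetilde{\mathbf P}$. The Picard group of $\widetilde{\mathbf P}$ is generated by the hyperplane class and the exceptional divisor, which restrict to $H$ and $2H$. This proves the claim.

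Let $A_0\subset W\otimes\mathcal O_X$ be the saturated subsheaf with the same generic fibre as $A$. Outside a finite set, its fibres are isotropic subspaces $A_p\subset W$ of dimension $k$. Put $h=-c_1(A_0)$, which is effective or zero.

We have $A\cap F=A_0\cap F$. Each of the sheaves $A/(A\cap F)$ and $A_0/(A\cap F)$ is either zero or a line bundle on $C$. Since $A$ has positive degree, the first is non zero and the second is zero. So $c_1(A)=C-h$. Also, at the generic point of $C$ the sheaf $A$ has a section $z^{-1}\epsilon+u$ with $u\in F$. Multiplying it by $z$, we see that $l_p\subset A_p$ for general $p\in C$.

The lines $l_p$ span $W$, so $A_p$ is not constant and $h\neq0$. Now $h$ and $2H-h$ are integral multiples of $H$ of positive degree, whence $h=H$. The Plücker coordinates of $A_p$ therefore give an element
$$\Omega\in\textstyle\bigwedge^kW\otimes H^0\mathcal O_X(H)$$
which vanishes at finitely many points at most.

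If $k=1$, the restriction of $\Omega$ to $C$ is a non zero map $L^{-1}\to l=L'^{-1}$. The degrees being equal, $L\simeq L'$.

Assume $k\ge2$. Contract $\Omega$ with $k-2$ general linear forms on $W$, and call $U$ their common kernel. We get an element $\omega\in\bigwedge^2U\otimes H^0\mathcal O_X(H)$ whose value at a general point $p$ represents the two-dimensional space $A_p\cap U$. In particular $\omega\wedge\omega$ vanishes on $X$.

The spaces $A_p\cap U$, for general $p$, span $U$. Indeed the projective bundle with fibres $A_p$ is irreducible, and its image in the projective space of $W$ is non degenerate, of dimension at least $k$. By Bertini's theorem, its section by $k-2$ general hyperplanes is irreducible, and has non degenerate image in the projective space of $U$.

Since $\dim U=N-k+2\ge N/2+2>4$, we are in case (ii) of lemma 5.1. So a fixed vector $v\ne0$ lies in $A_p$ for general $p\in X$, and hence wherever $A_p$ is defined. By isotropy, $v$ is orthogonal to $l_p$ for general $p\in C$. This is impossible, because these lines span $W$. ◇

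**Proposition 5.4.** *If $E$ is semistable with respect to $H$, then $L\simeq L'$.*

*Proof.* By proposition 1.5 b), $E\simeq W_1\otimes\mathcal O_X$, and the form on $E$ comes from a non degenerate form on $W_1$. Give $W\oplus W_1$ the difference of the two forms. By (4), the inclusions of $F$ in $W\otimes\mathcal O_X$ and in $E$ make it an isotropic subbundle, of rank $N$, of $(W\oplus W_1)\otimes\mathcal O_X$. We obtain a morphism from $X$ to a spinor variety $\Sigma$, one of the two components of the variety of maximal isotropic subspaces.

We recall the standard coordinates on $\Sigma$ (see [Ch]). The square of the spinor line bundle is the determinant of the dual tautological bundle. Let $U$ be a maximal isotropic subspace transversal to the general member of $\Sigma$, and write $W\oplus W_1=U^*\oplus U$ with $U^*$ isotropic. The members of $\Sigma$ transversal to $U$ are the graphs
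$$\{(\phi,\iota_\phi B):\phi\in U^*\},\qquad B\in\textstyle\bigwedge^2U.$$
The other members form a reduced divisor, defined by a section $s$ of the spinor line bundle. The coordinates of $sB$ and of $sB\wedge B$ extend to sections of the same bundle.

Since $\det F^*=\mathcal O_X(2H)$, the spinor line bundle pulls back to $\mathcal O_X(H)$. So on $X$ the section $s$ is a linear form, $\omega=sB$ is a bivector of linear forms, and $\omega\wedge\omega=s\cdot(sB\wedge B)$ vanishes on the curve $Z=X\cap\{s=0\}$. We choose $U$ general. By Kleiman's transversality theorem, $Z$ is then reduced. It is a complete intersection of quadrics in the hyperplane $s=0$. Lemma 5.1 gives
$$B=B_0+\omega'/s,$$
where $B_0$ is constant and $\omega'$ is of type (i) or (ii).

Suppose that $\omega'$ is of type (i). Since $N\ge5$, there is a non zero $\phi\in U^*$ with $\iota_\phi\omega'=0$. Then $(\phi,\iota_\phi B_0)$ is a constant section of $F$, whereas $h^0F=0$.

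So $\omega'=v\wedge w$, with $v\neq 0$ constant and $w$ linear. Consider the fixed subspace, of dimension $N$,
$$M=\{(\phi,\iota_\phi B_0+cv):\ \phi(v)=0,\ c\in\mathbf C\}.$$
If $\phi(v)=0$, then $\iota_\phi B=\iota_\phi B_0-\phi(w)v/s$. Hence $K=F\cap(M\otimes\mathcal O_X)$ is the kernel of the non zero map
$$M\otimes\mathcal O_X\to\mathcal O_X(H),\qquad(\phi,c)\mapsto cs+\phi(w).$$
Indeed the two subsheaves are saturated in $M\otimes\mathcal O_X$ and agree generically. So $K$ is a saturated subsheaf of $F$ of corank one, and $-c_1(K)=H-D$, with $D$ effective or zero. In particular $x(K)\le1/2$.

By lemma 2.2 b), the bundle $L\otimes\mathcal O_C(-D)\otimes L'^{-1}$ has a non zero section. Its degree is $-D\cdot C$, and $C$ is ample. So $D=0$ and $L\simeq L'$. ◇

Theorem 4.3 and propositions 5.3 and 5.4 together prove:

**Theorem 5.5.** *Let $C\subset\mathbf P^r$ and $C'\subset\mathbf P^{r'}$ be smooth, non degenerate complete intersection curves of genus at least $2$, and let $f:C\to C'$ be an isomorphism. Then $r=r'$, the two curves have the same multidegree, and $f$ is induced by a projectivity.*

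**Corollary 5.6.** *For $g\ge2$, the loci of smooth complete intersections of distinct types are pairwise disjoint in the moduli space $\mathcal M_g$. A smooth complete intersection curve of genus $g$ is determined up to projectivity, among those of all types, by its principally polarized Jacobian.*

*Proof.* Use theorem 5.5 and, for the second assertion, Torelli's theorem. ◇

**Example 5.7.** Curves of type $(6,6)$ in $\mathbf P^3$ and curves of type $(2,2,9)$ in $\mathbf P^4$ all have degree $36$ and genus $145$. For both, the hyperplane bundle is an eighth root of the canonical bundle. Similarly, the types $(2,6,6)$ and $(3,3,8)$ in $\mathbf P^4$ both give degree $72$ and genus $325$. In neither case can one smooth curve have both types.

**Remark 5.8.** Theorem 5.5 compares complete intersection embeddings with one another. We do not prove that the hyperplane series is the only $g^r_d$ on a complete intersection of degree $d$ in $\mathbf P^r$. Nor do we claim that the constant $8/3$ in proposition 4.2 is optimal: lemma 1.4 only provides surfaces with $C^2=2d$.

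## References.

[AN] M. Aprodu, J. Nagel, *Non-vanishing for Koszul cohomology of curves*, Comment. Math. Helv. 82 (2007).

[B] B. Basili, *Indice de Clifford des intersections complètes de l'espace*, Bull. Soc. Math. France 124 (1996).

[BG] I. Biswas, T. Gómez, *Hecke transformation for orthogonal bundles and stability of Picard bundles*, Comm. Anal. Geom. 18 (2010).

[CD] C. Ciliberto, T. Dedieu, *K3 curves with index $k>1$*, arXiv:2012.10642.

[Ch] C. Chevalley, *The algebraic theory of spinors*, Columbia University Press, 1954.

[CL] C. Ciliberto, R. Lazarsfeld, *On the uniqueness of certain linear series on some classes of curves*, in: Complete intersections, Lecture Notes in Math. 1092, Springer, 1984.

[D] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

[EL] C. Eur, S. H. Lim, *Complete intersections with given Hilbert polynomials*, J. Commut. Algebra 13 (2021).

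[F] H. Flenner, *Restrictions of semistable bundles on projective varieties*, Comment. Math. Helv. 59 (1984).

[H] R. Hartshorne, *Curves with high self-intersection on algebraic surfaces*, Publ. Math. IHÉS 36 (1969).

[Ha] H. Hamm, *Lokale topologische Eigenschaften komplexer Räume*, Math. Ann. 191 (1971).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[HLU] J. Hotchkiss, C. C. Lau, B. Ullery, *The gonality of complete intersection curves*, J. Algebra 560 (2020).

[L] R. Lazarsfeld, *Lectures on linear series*, in: Complex algebraic geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997.

[P] R. Paoletti, *Free pencils on divisors*, Math. Ann. 303 (1995).

[R] I. Reider, *Some applications of Bogomolov's theorem*, in: Problems in the theory of surfaces and their classification, Sympos. Math. 32, Academic Press, 1991.

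[Se] F. Serrano, *Extension of morphisms defined on a divisor*, Math. Ann. 277 (1987).

[Si] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).
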